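\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\ve}{\varepsilon}

\title[Slice genera of Seifert links]{Slice genera of Seifert links and quasipositivity of reoriented algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we compute the smooth $4$-ball genus of every Seifert link, with arbitrary orientations on its components. For a union of fibres of the $(p,q)$ Seifert fibration of $S^3$ it is the number of solutions of $qa+pb<|s|$ in positive integers, where $s$ is the linking number of the link with a regular fibre. This extends the Milnor conjecture for torus knots. It leads to a classification of the quasipositive Seifert links: they are the ones cut out by complex curves invariant under a linear $\mathbb C^*$-action. We also prove a sharp slice-Bennequin inequality for a closed braid together with its reversed axis, compute the slice Euler characteristic of any plane curve singularity together with a reversed generic line, and show that reversing some but not all components of an algebraic link never gives a quasipositive link.
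\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}
\label{sec: intro}

Throughout, links are oriented and lie in $S^3=\partial B^4\subset\mathbb C^2$. We write $|L|$ for the number of components of a link $L$, $-L$ for its reverse, and $L^*$ for its mirror image. A \emph{slice surface} for $L$ is a compact oriented surface without closed components, smoothly and properly embedded in $B^4$, whose oriented boundary is $L$. The \emph{$4$-ball genus} $g_4(L)$ is the least genus of a connected slice surface, and the \emph{slice Euler characteristic} $\chi_4(L)$ is the greatest Euler characteristic of any slice surface. Neither changes when $L$ is replaced by $-L$ or $L^*$.

The Milnor conjecture, proved by Kronheimer and Mrowka \cite{KM1}, computes these invariants for the link of a complex plane curve singularity; see \cite{Ca} for the case of torus links. It requires the components to carry their complex orientations. If some of them are reversed, we obtain the link $L_f\cup -L_g$ of a real singularity $f\bar g$, where $f$ and $g$ are holomorphic \cite{PS}. The Milnor conjecture then supplies no minimising surface, and two problems arise: to find the $4$-ball genus, and to decide whether the link can still bound a complex curve. We solve both problems for Seifert links, and the second for all algebraic links.

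A \emph{Seifert link} is a non-split link whose exterior is Seifert fibred. By a theorem of Burde and Murasugi \cite{BuMu}, such a link is either a \emph{keychain link}, that is, an unknot together with some of its meridians, or up to mirror image a union of orbits of the circle action
\begin{equation}
\label{eqn: action}
t\cdot(x,y)=(t^qx,t^py),\qquad 1\le p\le q,\quad \gcd(p,q)=1.
\end{equation}
Keychain links have genus zero and present no difficulty (Remark \ref{rem: keychain}).

Several things are known about the remaining links when their orientations are arbitrary. Ishikawa classified the strongly quasipositive ones \cite{Is1}. The Rasmussen invariants of reoriented torus links were computed by Ren \cite{Ren}, following work of Manolescu, Marengon, Sarkar and Willis \cite{MMSW}. The closest result to ours is due to Boyer, Gordon and Hu \cite{BGH}, who found upper bounds for $g_4$ by band moves and used them to decide when it equals the Seifert genus. For computations of $g_4$ for links with at most $11$ crossings, see \cite{DHJM}. To our knowledge, no general formula for the $4$-ball genus of Seifert links has been given.

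For an integer $s$, set
$$N(s)=\#\{(a,b)\in\mathbb Z^2 \mid a,b\ge1,\ qa+pb<|s|\}.$$

\begin{thm}
\label{thm: genus}
Let $L$ be a union of orbits of \eqref{eqn: action}, each with either orientation, and let $s$ be the linking number of $L$ with a regular orbit in its complement. Then
$$g_4(L)=N(s).$$
\end{thm}

For the torus knot $T(p,q)$ we have $s=pq$ and $N(s)=(p-1)(q-1)/2$, which is the Milnor conjecture. The table below gives some values for $K=T(5,7)$ and the exceptional orbits $C_1=\{x=0\}$ and $C_2=\{y=0\}$.

\begin{center}
\begin{tabular}{|c||c|c|c|c|} \hline
$L$ & $K$ & $K\cup -C_1$ & $K\cup -C_2$ & $K\cup -C_1\cup -C_2$ \\ \hline\hline
$s$ & $35$ & $28$ & $30$ & $23$ \\ \hline
Seifert genus & $12$ & $12$ & $12$ & $11$ \\ \hline
$g_4(L)$ & $12$ & $7$ & $8$ & $4$ \\ \hline
\end{tabular}
\end{center}

Disconnected surfaces can also be handled. The \emph{reduction} $L_0$ of $L$ is obtained by deleting as many pairs of oppositely oriented regular orbits as possible.

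\begin{thm}
\label{thm: chi}
Let $L$ and $s$ be as in Theorem \ref{thm: genus}. If $s=0$ then $\chi_4(L)=0$. Otherwise
$$\chi_4(L)=2-2N(s)-|L_0|,$$
and every slice surface realising $\chi_4(L)$ has a component whose boundary is isotopic to $L_0$.
\end{thm}

Recall that a braid is \emph{quasipositive} if it is a product of conjugates of the standard generators $\sigma_i$, and that a link is \emph{quasipositive} if it is the closure of such a braid. By Rudolph \cite{Ru1} and Boileau and Orevkov \cite{BO}, these are exactly the links in which complex curves meet $S^3$ transversely. This property distinguishes a link from its mirror image, so both chiralities have to be considered in the next theorem.

\begin{thm}
\label{thm: qp seifert}
A Seifert link is quasipositive if and only if it is isotopic to the intersection of $S^3$ with one of the curves
\begin{enumerate}
\item[{\rm (1)}] $x^iy^j\,(x^p-c_1y^q)\cdots(x^p-c_ky^q)=0$;
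\item[{\rm (2)}] $x^iy^j\,(x^py^q-c_1)\cdots(x^py^q-c_k)=0$;
\item[{\rm (3)}] $x\,(y-c_1)\cdots(y-c_k)=0$.
\end{enumerate}
Here $i,j\in\{0,1\}$, $k\ge 0$, the integers $1\le p\le q$ are coprime, and $c_1,\ldots,c_k$ are distinct small non-zero constants.
\end{thm}

Each of these curves is invariant under a linear $\mathbb C^*$-action. Family (2) contains infinitely many links that are not strongly quasipositive (Remark \ref{rem: not sqp}).

Our other results concern links which need not be Seifert. Let $e(\beta)$ denote the exponent sum of a braid $\beta\in B_m$, and orient the axis $A$ of its closure $\hat\beta$ so that $\lk(\hat\beta,A)=m$.

\begin{thm}
\label{thm: axis}
For every $\beta\in B_m$,
$$-\chi_4(\hat\beta\cup -A)\ge e(\beta)-3m+3.$$
Equality holds if $\beta=\gamma\,\sigma_{m-1}\cdots\sigma_1\sigma_1\cdots\sigma_{m-1}$ with $\gamma$ quasipositive.
\end{thm}

\begin{cor}
\label{cor: line}
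Let $f$ be a reduced plane curve germ of multiplicity $m$ and Milnor number $\mu$, and let $\{\ell=0\}$ be a line through the origin that is not tangent to $\{f=0\}$. Then
$$\chi_4(L_f\cup -L_\ell)=2m-2-\mu.$$
\end{cor}

Ishikawa showed that the Milnor fibration of a singularity $f\bar g$ supports an overtwisted contact structure \cite{Is2}, so its link is not strongly quasipositive. We show that it is not even quasipositive, and that this is a general property of positive braids.

\begin{thm}
\label{thm: positive braid}
Let $L_1\cup L_2$ be the closure of a positive braid, where $L_1$ and $L_2$ are disjoint sublinks with $\lk(L_1,L_2)>0$. Then $L_1\cup -L_2$ is not quasipositive. In particular, no link obtained from an algebraic link by reversing some but not all of its components is quasipositive.
\end{thm}

We do not determine the $4$-ball genus of a general link $L_f\cup -L_g$. This is discussed in Section \ref{sec: remarks}.

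\subsection*{Organisation of paper}
Section \ref{sec: seifert links} fixes notation and evaluates $N(s)$. Theorems \ref{thm: genus} and \ref{thm: chi} are proved in Section \ref{sec: genus}. Section \ref{sec: braids} treats closed braids with reversed components, and contains the proofs of Theorems \ref{thm: axis} and \ref{thm: positive braid}. Theorem \ref{thm: qp seifert} is proved in Section \ref{sec: qp}, and Section \ref{sec: remarks} comments on the scope of the results.

\section{Seifert links and lattice points}
\label{sec: seifert links}

Fix the action \eqref{eqn: action}. Its orbits are the links of the curves $x^p=cy^q$ with $c\ne0$, together with $C_1=\{x=0\}\cap S^3$ and $C_2=\{y=0\}\cap S^3$. An orbit is \emph{positively oriented} if it is oriented by the action, or equivalently as the boundary of the complex curve. The orbit $C_1$ is exceptional if $p>1$, the orbit $C_2$ is exceptional if $q>1$, and all other orbits are regular.

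Let $L$ be a union of oriented orbits. Suppose that it has $k_+$ positively oriented and $k_-$ negatively oriented regular components, and put $w=k_+-k_-$. Set $\ve_i=\pm1$ if $C_i$ is exceptional and occurs in $L$ with sign $\pm$, and set $\ve_i=0$ otherwise. Thus
\begin{equation}
\label{eqn: convention}
\ve_1\ne0\ \Rightarrow\ 2\le p<q,\qquad\qquad \ve_2\ne 0\ \Rightarrow\ p<q.
\end{equation}
An isotopy of the orbit space that fixes the cone points lifts to $S^3$. Hence $L$ is determined up to isotopy by $k_+,k_-,\ve_1,\ve_2$, and we may place its regular components on any one torus $\{|x|=r\}\cap S^3$ with $0<r<1$.

The \emph{degree} $s(L)$ is the linking number of $L$ with a positively oriented regular orbit in its complement. Computing intersection multiplicities at the origin gives
$$s(L)=wpq+\ve_1q+\ve_2p,$$
and shows that disjoint unions of orbits $L'$ and $L''$ satisfy
\begin{equation}
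\label{eqn: lk}
\lk(L',L'')=\frac{s(L')\,s(L'')}{pq}.
\end{equation}
The reduction $L_0$ has the same $w,\ve_1,\ve_2$ as $L$, and $|L_0|=|w|+|\ve_1|+|\ve_2|$.

\begin{lemma}
\label{lemma: components}
Let $L$ be a union of oriented orbits.
\begin{enumerate}
\item[{\rm (1)}] $s(L)=0$ if and only if $w=\ve_1=\ve_2=0$.
\item[{\rm (2)}] A slice surface for $L$ has at most one component whose boundary has non-zero degree. All its other components have non-positive Euler characteristic.
\item[{\rm (3)}] If $s(L)\ne0$, then every slice surface for $L_0$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s(L)=0$. Reducing mod $p$ and mod $q$, and using \eqref{eqn: convention}, we find $\ve_1=\ve_2=0$, and then $w=0$. This proves (1).

The boundaries of disjoint surfaces in $B^4$ have linking number zero, so the first statement of (2) follows from \eqref{eqn: lk}. By (1), a non-empty sublink of degree zero contains two oppositely oriented regular orbits. This gives the second statement of (2). Since $L_0$ contains no such pair, it also gives (3).
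\end{proof}

Complex conjugation of both coordinates preserves the orientation of $S^3$ and reverses every orbit, so $L$ is isotopic to $-L$. We may therefore assume that $w\ge0$. Write $s=s(L)$. If $w=0$ then $|s|\le p+q$, so $N(s)=0$. If $w\ge1$ then $s>0$, as the next lemma shows.

\begin{lemma}
\label{lemma: s bound}
If $w\ge1$, then $s>0$ and $s\ge q-p$. The latter is an equality only if $w=1$ and either $p=1$ and $\ve_2=-1$, or $p=2$ and $\ve_1=\ve_2=-1$.
\end{lemma}

\begin{proof}
If $p=q=1$ then $s=w$. If $p=1<q$ then $s=wq+\ve_2\ge q-1$. If $p\ge2$ then $s\ge pq-q-p=(q-p)+(p-2)q$. The equality cases can be read off from these estimates.
\end{proof}

From now on we put
$$n=\lfloor q/p\rfloor,\qquad
\delta_i=\begin{cases}1&\text{if }\ve_i=-1,\\0&\text{otherwise,}\end{cases}\qquad
Q=w^2pq+2w(\ve_1q+\ve_2p)+2\ve_1\ve_2.$$

\begin{lemma}
\label{lemma: count}
If $w\ge1$, then
$$2N(s)-2=Q-w(p+q+1)-2\ve_1-2\ve_2+2\delta_1n.$$
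\end{lemma}

\begin{proof}
After translation by $(-\ve_1,-\ve_2)$, the number $N(s)$ counts the lattice points with $a\ge1-\ve_1$, $b\ge1-\ve_2$ and $qa+pb<wpq$. The indicator function of $\{a\ge1-\ve_1\}$ is that of $\{a\ge1\}$ plus $\ve_1$ times that of $\{a=\delta_1\}$, and similarly for $b$. So $N(s)$ is a sum of four terms. Each counts points satisfying $qa+pb<wpq$.
\begin{itemize}
\item The points with $a,b\ge1$ contribute $\frac12\big((wp-1)(wq-1)-(w-1)\big)$.
\item The points with $a=\delta_1$, $b\ge1$ contribute $\ve_1(wq-1)+\delta_1n$. Indeed, there are $wq-1$ of them if $\ve_1=1$. If $\ve_1=-1$ then $n<q/p<n+1$, and there are $wq-n-1$.
\item The points with $a\ge1$, $b=\delta_2$ contribute $\ve_2(wp-1)$, because $0<p/q<1$ when $\ve_2\ne0$.
\item The point $(\delta_1,\delta_2)$ contributes $\ve_1\ve_2$, because $p+q<pq$ when $\ve_1\ve_2\ne0$.
\end{itemize}
Adding these gives the formula.
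\end{proof}

\section{The \texorpdfstring{$4$}{4}-ball genus of a Seifert link}
\label{sec: genus}

\subsection{Strategy and results}
Let $L$ be a union of oriented orbits with $w\ge0$ and degree $s$. We prove the following two propositions.

\begin{prop}
\label{prop: upper}
If $s\ne0$, then $L_0$ bounds a connected slice surface of genus $N(s)$.
\end{prop}

\begin{prop}
\label{prop: lower}
Every connected slice surface for $L$ has genus at least $N(s)$.
\end{prop}

For the first, we represent the exceptional orbits by curves on tori and merge them with the regular orbits. Cancelling opposite regular orbits, and banding an exceptional orbit to a regular one, are also the methods of \cite[Section 5.3]{BGH}. Here we use a different system of bands, which attains the lower bound.

For the second, we cap off a slice surface inside a closed $4$-manifold, as in the deduction of the Milnor conjecture from the Thom conjecture \cite{KM2,Ru2}. What matters is that the components of $L$ are capped by disjoint discs, so that the reversed components add no genus.

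\subsection{The upper bound}
Give each torus $T_r=\{|x|=r\}\cap S^3$, $0<r<1$, the coordinates $(\arg x,\arg y)$. A \emph{linear multicurve} of class $u=(a,b)\in\mathbb Z^2$ is a union of $\gcd(a,b)$ parallel, coherently oriented geodesics on some $T_r$ with total homology class $u$. It is empty if $u=0$.

If $a,b\ge0$, such a multicurve bounds a slice surface with Euler characteristic $a+b-ab$. For $a,b\ge1$ this is the fibre surface of the torus link, and for $ab=0$ it is a union of $a+b$ discs.

\begin{lemma}
\label{lemma: merge}
Suppose that a link $J$ meets the region between two tori $T_r$ and $T_{r'}$ exactly in a linear multicurve of class $u$ on $T_r$ and one of class $v$ on $T_{r'}$. Let $J'$ be the result of replacing these by a linear multicurve of class $u+v$ in the same region. Then there is an oriented cobordism in $S^3\times[0,1]$ from $J$ to $J'$ with Euler characteristic $-|\det(u,v)|$, each component of which meets $J$.
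\end{lemma}

\begin{proof}
If $\det(u,v)=0$, all the curves are parallel, and we cancel oppositely oriented ones in pairs by annuli.

Otherwise, the projection of the two multicurves to a torus has $|\det(u,v)|$ crossings. Smooth each of them according to the orientations, using one band for each. The result is an embedded multicurve of class $u+v$. A constant $1$-form that is positive on $u$ and $v$ is positive along this multicurve. So its components are essential and coherently oriented, and it is isotopic to a linear multicurve.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: upper}]
If $w=0$, then $L_0$ is an unknot or a Hopf link, and $N(s)=0$. So assume that $w\ge1$.

For any integer $j$, a curve of class $(j,1)$ on a torus close to $C_1$ is isotopic to $C_1$ inside a neighbourhood of $C_1$. The same holds for the class $(1,j)$ and $C_2$. Put $m_1=\delta_1(n+1)$ and $m_2=\delta_2$. Then $L_0$ is isotopic to a union of linear multicurves on three tori, with classes
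$$u_1=\ve_1(m_1,1),\qquad v=(wq,wp),\qquad u_2=\ve_2(1,m_2)$$
in order of increasing $r$. Use Lemma \ref{lemma: merge} to merge $u_1$ with $v$, and then $u_1+v$ with $u_2$. We arrive at a linear multicurve of class
$$(a,b)=(wq+\ve_1m_1+\ve_2,\ wp+\ve_1+\ve_2m_2),$$
and the two determinants are, up to sign,
$$d_1=\ve_1w(q-pm_1),\qquad d_2=\ve_2\big(wp+\ve_1-m_2(wq+\ve_1m_1)\big).$$

We claim that $a,b,d_1,d_2\ge0$. If $\ve_1=-1$, then $p\ge2$ and $np+1\le q<(n+1)p$. It follows that $d_1>0$, $q\ge n+2$ and $q-p\ge n$. If $\ve_1\ne-1$, then $d_1=\ve_1wq\ge0$. In either case
$$a\ge q-m_1-1\ge0\qquad\text{and}\qquad b\ge p+\ve_1-1\ge0.$$
If $\ve_2\ne-1$, then $d_2=\ve_2(wp+\ve_1)\ge0$. If $\ve_2=-1$, then $p<q$, and $d_2$ equals $w(q-p)-1$, $w(q-p)$ or $w(q-p)-n$ according as $\ve_1$ is $1$, $0$ or $-1$. This proves the claim.

Capping off the last multicurve gives a slice surface $F$ for $L_0$ with
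$$-\chi(F)=ab-a-b+d_1+d_2.$$
Since $\ve_im_i=-m_i$, expanding the products gives
$$ab+d_1+d_2=Q+m_1+m_2,\qquad a+b=w(p+q)+\ve_1+\ve_2-m_1-m_2.$$
Now $|L_0|=w+\ve_1+\ve_2+2\delta_1+2\delta_2$, so Lemma \ref{lemma: count} yields
$$-\chi(F)=Q-w(p+q)-\ve_1-\ve_2+2m_1+2m_2=2N(s)-2+|L_0|.$$
By Lemma \ref{lemma: components}(3), $F$ is connected. Hence its genus is $N(s)$.
\end{proof}

\subsection{A toric compactification}
\label{subsec: toric}
For the facts about toric surfaces used here, see \cite{Fu}. Put $n'=\lfloor p/q\rfloor$, so that $n'=0$ whenever $\ve_2\ne0$. The vectors
$$(1,0),\quad(0,1),\quad(-1,-n'),\quad(-q,-p),\quad(-n,-1)$$
are in anticlockwise order, though some of the last three may coincide. They span the rays of a complete fan. The three $2$-dimensional cones that contain $(1,0)$ or $(0,1)$ are regular. Subdivide the other cones to make them regular, and let $X$ be the resulting smooth projective toric surface.

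The first quadrant gives an open set $\mathbb C^2\subset X$, and in particular $B^4\subset X$. Since $X$ is rational, $b_1(X)=0$ and $b_2^+(X)=1$, and its canonical class $K_X$ satisfies $K_X^2=\sigma(X)+8$.

Let $D_1$, $D_2$ and $D_\infty$ be the toric curves corresponding to $(1,0)$, $(0,1)$ and $(-q,-p)$. The first two are the closures of $\{x=0\}$ and $\{y=0\}$. From the fan and the adjunction formula,
$$D_1^2=n,\quad D_2^2=n',\quad D_1\cdot D_2=1,\quad K_X\cdot D_1=-n-2,\quad K_X\cdot D_2=-n'-2.$$

For $c\ne0$, let $R_c\subset X$ be the closure of $\{x^p=cy^q\}$. There is a chart $\mathbb C\times\mathbb C^*$ of $X$ in which $D_\infty$ is $\{0\}\times\mathbb C^*$ and the second coordinate is $x^p/y^q$. So $R_c$ has one point outside $\mathbb C^2$. It is smooth there and meets $D_\infty$ transversely, and this point determines $c$. The curves $R_c$ lie in a single homology class $R$. Two of them meet only at the origin, and $-K_X$ is the sum of the toric curves. Therefore
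$$R^2=pq,\qquad R\cdot D_1=q,\qquad R\cdot D_2=p,\qquad K_X\cdot R=-(p+q+1).$$

Each of $D_1$, $D_2$ and $R_c$ is the closure of an orbit of the $\mathbb C^*$-action extending \eqref{eqn: action}, and the norm in $\mathbb C^2$ increases with $|t|$ along such an orbit. Consequently these curves meet $X\setminus\operatorname{int}B^4$ in \emph{pairwise disjoint, smoothly embedded discs}, whose boundaries are the orbits in $S^3$.

\subsection{The lower bound}
We use the following adjunction inequality.

\begin{thm}[{Strle \cite[Theorem A]{St}}]
\label{thm: strle}
Let $X$ be a smooth closed oriented $4$-manifold with $b_1(X)=0$ and $b_2^+(X)=1$, and let $\Sigma\subset X$ be a smoothly embedded closed connected oriented surface with $[\Sigma]^2>0$. Then
$$\chi(\Sigma)+[\Sigma]^2\le|\langle c,[\Sigma]\rangle|$$
for every characteristic class $c\in H^2(X;\mathbb Z)$ with $c^2>\sigma(X)$.
\end{thm}

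\begin{proof}[Proof of Proposition \ref{prop: lower}]
We may assume that $N(s)>0$. Then $w\ge1$ and $s>p+q$.

Let $F$ be a connected slice surface for $L$ of genus $g$. Attach to each boundary component the corresponding disc from Section \ref{subsec: toric}. Give the disc its complex orientation if the component is positively oriented, and the opposite orientation otherwise. We obtain a closed connected oriented surface $\Sigma\subset X$ of genus $g$. As $H_2(X)\cong H_2(X,B^4)$, its class is
$$[\Sigma]=wR+\ve_1D_1+\ve_2D_2.$$
Hence
$$[\Sigma]^2=Q+\ve_1^2n,\qquad -K_X\cdot[\Sigma]=w(p+q+1)+\ve_1(n+2)+2\ve_2.$$

Comparing the first formula with $s^2/pq=Q+\ve_1^2q/p+\ve_2^2p/q$, and using $s^2>(p+q)^2\ge4pq$, we get
$$[\Sigma]^2>\frac{s^2}{pq}-2>0.$$
We also have $-K_X\cdot[\Sigma]\ge0$. Indeed, this number is at least $q$ if $\ve_1\ne-1$. If $\ve_1=-1$, then $p\ge2$ and it is at least $p+q-n-3\ge0$.

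Theorem \ref{thm: strle} with $c=K_X$ now gives
$$2g-2\ \ge\ [\Sigma]^2+K_X\cdot[\Sigma]\ =\ Q-w(p+q+1)-2\ve_1-2\ve_2+(\ve_1^2-\ve_1)n.$$
Since $\ve_1^2-\ve_1=2\delta_1$, the right-hand side is $2N(s)-2$ by Lemma \ref{lemma: count}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm: genus} and \ref{thm: chi}}

\begin{proof}[Proof of Theorem \ref{thm: genus}]
The components of $L\setminus L_0$ bound disjoint oriented annuli in $S^3\setminus L_0$, namely the preimages of disjoint arcs in the orbit space. Push their interiors slightly into $B^4$. If $s\ne0$, add the surface of Proposition \ref{prop: upper}, placed deeper in $B^4$ and joined to $L_0$ by a collar. Call the resulting slice surface $F_L$. Tubing its components together gives a connected slice surface of genus $N(s)$. Proposition \ref{prop: lower} is the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: chi}]
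The surface $F_L$ has the stated Euler characteristic. Let $F$ be any slice surface for $L$. If $s=0$, then no component of $F$ has boundary of non-zero degree, so $\chi(F)\le0$ by Lemma \ref{lemma: components}(2).

If $s\ne0$, then exactly one component $F'$ has boundary of non-zero degree, and $\chi(F)\le\chi(F')$. By Lemma \ref{lemma: components}(1), the link $\partial F'$ has the same $w,\ve_1,\ve_2$ as $L$. So it has at least $|L_0|$ components, and it is isotopic to $L_0$ if it has exactly that many. By Proposition \ref{prop: lower}, $F'$ has genus at least $N(s)$. Thus $\chi(F)\le2-2N(s)-|L_0|$, and equality implies that $\partial F'$ is isotopic to $L_0$.
\end{proof}

\begin{remark}
\label{rem: keychain}
A keychain link $L$ is a connected sum of Hopf links, so $g_4(L)=0$. If $w$ is the sum of the signs of its meridians, then $\chi_4(L)=1-|w|$. Indeed, by linking numbers, a component of a slice surface that misses the central unknot has equally many meridians of each sign in its boundary. So it has non-positive Euler characteristic, and the remaining component has at least $|w|+1$ boundary circles. The bound is attained by annuli and a planar surface.
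\end{remark}

\section{Closed braids with reversed components}
\label{sec: braids}

\subsection{The slice-Bennequin inequality}
\label{subsec: bennequin}
For $\beta\in B_m$, put $\slk(\beta)=e(\beta)-m$. If $\hat\beta$ is the union of two sublinks $L_1$ and $L_2$, with subbraids $\beta_1$ and $\beta_2$, then
\begin{equation}
\label{eqn: additive}
\slk(\beta)=\slk(\beta_1)+\slk(\beta_2)+2\lk(L_1,L_2).
\end{equation}
Rudolph's slice-Bennequin inequality \cite{Ru2} states that
\begin{equation}
\label{eqn: bennequin}
\slk(\beta)\le-\chi_4(\hat\beta).
\end{equation}

A factorisation of $\beta$ into conjugates of the $\sigma_i$ defines a slice surface made of $m$ discs and $e(\beta)$ bands \cite{Ru1,Ru2}. Hence \eqref{eqn: bennequin} is an equality for quasipositive braids, and this surface realises $\chi_4(\hat\beta)$. The boundary of each of its components is again quasipositive, since forgetting the strands and bands of the other components leaves a quasipositive factorisation.

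Every transverse link is transversely isotopic to a closed braid \cite{Be}. Applying \eqref{eqn: bennequin} to the transverse push-offs of a Legendrian link $\Lambda$ and of its reverse gives
\begin{equation}
\label{eqn: legendrian}
\tb(\Lambda)+|\rot(\Lambda)|\le-\chi_4(\Lambda).
\end{equation}
In a front projection, $\tb$ is the writhe minus the number of right cusps, and $2\rot$ is the number of downward cusps minus the number of upward cusps.

\subsection{Reversing the axis}
Let $\Delta_m^2$ be the full twist in $B_m$, and put $J_m=\sigma_{m-1}\cdots\sigma_1\sigma_1\cdots\sigma_{m-1}$, so that $\Delta_m^2=\Delta_{m-1}^2J_m$.

\begin{proof}[Proof of Theorem \ref{thm: axis}]
Let $L=\hat\beta\cup-A$. Choose $q\ge2$ so large that $\beta^{-1}\Delta_m^{2q}$ is a positive braid, and let $L'$ be the closure of $\Delta_m^{2q}$ together with $-A$. This is a union of orbits with $p=1$, $w=m$, $\ve_1=0$ and $\ve_2=-1$. By Theorem \ref{thm: chi} and Lemma \ref{lemma: count},
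$$-\chi_4(L')=qm(m-1)-3m+3=e(\Delta_m^{2q})-3m+3.$$
We can pass from $L$ to $L'$ by attaching $e(\Delta_m^{2q})-e(\beta)$ bands in the complement of $A$. Therefore
$$-\chi_4(L')\le-\chi_4(L)+e(\Delta_m^{2q})-e(\beta),$$
which gives the inequality.

Now let $\beta=\gamma J_m$ with $\gamma$ quasipositive. The link $\hat\beta\cup A$ is the closure of $\gamma J_mJ_{m+1}\in B_{m+1}$, with $A$ as its last strand. In the braid $J_mJ_{m+1}=\Delta_{m-1}^{-2}\Delta_{m+1}^2$, the last two strands run parallel along the edges of a twisted ribbon that misses the other strands. Deleting them leaves the trivial braid. In $L$ these two strands are oppositely oriented, so we can perform a band move across the ribbon and retract its two halves. The resulting link is $\hat\gamma$. Hence
$$-\chi_4(L)\le-\chi_4(\hat\gamma)+1=e(\gamma)-m+1=e(\beta)-3m+3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: line}]
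Choose coordinates with $\ell=x$. We may take $f$ to be a Weierstrass polynomial of degree $m$ in $y$. Its roots over a small circle $|x|=\eta$ form an $m$-braid $\beta$ with closure $L_f$ and axis $L_\ell$, and $e(\beta)=\mu+m-1$.

Since $f$ has multiplicity $m$, the function $x^{-m}f(x,xz)$ is a monic polynomial in $z$ with holomorphic coefficients. Its roots over $|x|=\eta$ therefore form a quasipositive braid $\gamma'$ \cite{Ru1}. Multiplying the roots by $x$ adds a full twist, so $\beta=(\gamma'\Delta_{m-1}^2)J_m$. By Theorem \ref{thm: axis}, $-\chi_4(L_f\cup-L_\ell)=\mu-2m+2$.
\end{proof}

\subsection{Reversing a sublink of a positive braid}

\begin{proof}[Proof of Theorem \ref{thm: positive braid}]
Let $\beta\in B_m$ be the positive braid, and put $L=L_1\cup-L_2$. Suppose that the subbraid for $L_j$ has $m_j$ strands and $e_j$ crossings. The closed braid diagram, with $L_2$ reversed, is a diagram of $L$ with writhe
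$$\omega=e_1+e_2-2\lk(L_1,L_2).$$

Both $L_j$ and $-L_j$ bound Seifert surfaces with Euler characteristic $m_j-e_j$. So by \eqref{eqn: additive} and \eqref{eqn: bennequin}, every braid $\beta'$ whose closure is $L$ satisfies
\begin{equation}
\label{eqn: sl upper}
\slk(\beta')\le(e_1-m_1)+(e_2-m_2)-2\lk(L_1,L_2)=\omega-m.
\end{equation}
We will show that $-\chi_4(L)\ge\omega-m+2$. Then \eqref{eqn: bennequin} is strict for every such $\beta'$, and $L$ is not quasipositive.

After a cyclic permutation, we may assume that the first letter $\sigma_i$ of $\beta$ is a crossing between $L_1$ and $L_2$. Draw $\beta$ horizontally as a front. Close it up by $m$ nested arcs without crossings, each with one left cusp and one right cusp. On each arc, one cusp is traversed upwards and the other downwards.

The $i$th and $(i+1)$st closing arcs are adjacent, and they are oppositely oriented in $L$. Delete them, and join the $i$th and $(i+1)$st strands by a cusp at each end of the braid. This is a single oriented band move. The new left cusp forms a kink with the first crossing, which is negative in $L$. Remove this kink, so that the left cusp joins the two strands just after that crossing. Call the resulting Legendrian link $\Lambda$.

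The front of $\Lambda$ has writhe $\omega+1$ and has $m-1$ right cusps. Suppose that, at both ends of the braid, the upper of the two strands points to the right. Then the new right cusp is traversed downwards. Just after the first crossing the upper strand points to the left, so the new left cusp is also traversed downwards. In the opposite case, both are traversed upwards. Either way $|\rot(\Lambda)|=1$, and \eqref{eqn: legendrian} gives
$$-\chi_4(\Lambda)\ge(\omega+1)-(m-1)+1=\omega-m+3.$$
Since $\Lambda$ and $L$ differ by one band, $-\chi_4(L)\ge\omega-m+2$, as required.

The last statement follows because an algebraic link is the closure of a positive braid, and any two of its components have positive linking number.
\end{proof}

\section{The classification of quasipositive Seifert links}
\label{sec: qp}

\subsection{Strategy and results}
Theorem \ref{thm: positive braid} deals with unions of orbits of \eqref{eqn: action}, so what remains is to treat their mirror images. Theorem \ref{thm: chi} reduces this to links without oppositely oriented regular orbits, and for those we prove the following.

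\begin{prop}
\label{prop: mirror}
Let $L=L_0$ be a union of oriented orbits with $w\ge1$, and suppose that $L^*$ is quasipositive. Then $p=w=1$, and $L^*$ is an unknot or a positive Hopf link.
\end{prop}

The proof bounds the self-linking numbers of the components one at a time. This fails for a reversed $C_1$, which we instead compare with a regular orbit by cabling.

\subsection{Mirror images of reduced links}

\begin{proof}[Proof of Proposition \ref{prop: mirror}]
Let $\beta$ be a quasipositive braid with closure $L^*$. For a component $K$ of $L$, let $\slk(K)$ be the value of $\slk$ on the corresponding subbraid of $\beta$, and put
$$\rho(K)=\slk(K)+\frac{s(K)^2}{pq}.$$
Linking numbers in $L^*$ are the negatives of those in \eqref{eqn: lk}. So \eqref{eqn: additive} gives
\begin{equation}
\label{eqn: rho sum}
\slk(\beta)=\sum_K\rho(K)-\frac{s^2}{pq}.
\end{equation}

Put $\kappa=(q-p)/pq\ge0$. We claim that
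\begin{equation}
\label{eqn: rho bound}
\sum_K\rho(K)\le\kappa s.
\end{equation}
The maximal self-linking number of the negative torus knot $T(p,-q)$ is $-pq+q-p$, by Etnyre and Honda \cite[Section 4]{EH}. For $p=1$ this is the value $-1$ for the unknot. The orbits $C_1$ and $C_2$ are also unknotted. Hence, for a regular component $K$ and for those $C_i$ with $\ve_i\ne0$,
$$\rho(K)\le q-p=\kappa pq,\qquad \rho(C_1)\le\frac qp-1=\kappa q,\qquad \rho(C_2)\le\frac pq-1=-\kappa p.$$
Thus every component satisfies $\rho\le\kappa\cdot(\text{its degree})$, except possibly $C_1$ when $\ve_1=-1$.

Suppose then that $\ve_1=-1$, and fix a regular component $K$. Let $K'$ be a negatively oriented regular orbit close to $C_1$. In the mirror image, $K'$ is the $(p,-q)$-cable of the component $C_1$ with its given orientation. Say that the subbraid of $\beta$ for $C_1$ has $m'$ strands and exponent sum $e'$. In the subbraid for $K\cup C_1$, replace each strand of $C_1$ by $p$ parallel strands, and insert $(\sigma_1\cdots\sigma_{p-1})^{-q-pe'}$ in one bundle of parallel strands. The closure of the new braid is $(K\cup K')^*$, and its subbraid for $K'$ has self-linking number
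$$p^2e'+(p-1)(-q-pe')-pm'=p\,\slk(C_1)-(p-1)q.$$
The link $(K\cup K')^*$ bounds an annulus and has linking number $pq$. So \eqref{eqn: additive} and \eqref{eqn: bennequin} give
$$0\ \ge\ \slk(K)+p\,\slk(C_1)-(p-1)q+2pq\ =\ \rho(K)+p\,\rho(C_1).$$
Therefore
$$\rho(K)+\rho(C_1)\le\Big(1-\frac1p\Big)\rho(K)\le\kappa(pq-q),$$
and $pq-q$ is the sum of the degrees of these two components. This proves \eqref{eqn: rho bound}.

Since $\beta$ is quasipositive, Theorem \ref{thm: chi} gives $\slk(\beta)=-\chi_4(L)\ge|L|-2$. Combining this with \eqref{eqn: rho sum}, \eqref{eqn: rho bound} and Lemma \ref{lemma: s bound}, we obtain
\begin{equation}
\label{eqn: final}
|L|-2\ \le\ \frac{s(q-p-s)}{pq}\ \le\ 0.
\end{equation}
So $L$ has one or two components.

If $|L|=1$, then $s=pq$, and \eqref{eqn: final} says that $(p-1)(q+1)\le0$. Thus $p=1$ and $L^*$ is an unknot.

If $|L|=2$, then $s=q-p$. The second equality case of Lemma \ref{lemma: s bound} has three components, so $p=w=1$ and $\ve_2=-1$. Then $L$ is a negative Hopf link and $L^*$ is a positive one.
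\end{proof}

\subsection{Proof of Theorem \ref{thm: qp seifert}}
The curves in (1), (2) and (3) are transverse to $S^3$, so their links are quasipositive by \cite{BO}. Conversely, consider a quasipositive Seifert link. There are three cases.

\medskip
\noindent\textbf{Case 1.} \emph{The link is a keychain link.}

A connected sum of links is quasipositive only if each summand is, by Orevkov \cite{Or}. The negative Hopf link is not quasipositive, by Theorem \ref{thm: positive braid}. So all the meridians link the central unknot positively, and the link is of type (3).

\medskip
\noindent\textbf{Case 2.} \emph{The link is a union $L$ of oriented orbits of \eqref{eqn: action}.}

With all its orbits positively oriented, $L$ is algebraic. By Theorem \ref{thm: positive braid}, the orbits of $L$ are either all positively oriented or all negatively oriented. Since $L$ is isotopic to $-L$, it is of type (1).

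\medskip
\noindent\textbf{Case 3.} \emph{The link is $L^*$, where $L$ is a union of oriented orbits of \eqref{eqn: action}.}

Assume as before that $w\ge0$. Reflecting by $(x,y)\mapsto(x,\bar y)$, we regard $L^*$ as a union of orbits of the action $t\cdot(x,y)=(t^qx,t^{-p}y)$. For small $c\ne0$, the curve $x^py^q=c$ meets $B^4$ in an annulus invariant under this action. Its boundary is therefore a pair of oppositely oriented regular orbits. So the pairs in $(L\setminus L_0)^*$ can be realised by the factors $x^py^q-c_1,\ldots,x^py^q-c_k$ in (2). If $s=0$, there are no other components and we are done.

Suppose that $s\ne0$. The slice surface defined by a quasipositive factorisation realises $\chi_4(L^*)$. By Theorem \ref{thm: chi}, one of its components has boundary $L_0^*$. Hence $L_0^*$ is quasipositive (Section \ref{subsec: bennequin}).

If $w=0$, then $L_0\subset C_1\cup C_2$. If $w\ge1$, then $p=w=1$ by Proposition \ref{prop: mirror}. In that case $C_1$ is a regular orbit, and an isotopy through unions of orbits moves the regular component of $L_0$ to $C_1$. So we may again assume that $L_0\subset C_1\cup C_2$.

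As the negative Hopf link is not quasipositive, $L_0^*$ is an unknot or a positive Hopf link. After reversing the whole link if necessary, it is the oriented link of $x^iy^j=0$ for some $i,j\in\{0,1\}$. Hence $L^*$ is of type (2). \qed

\begin{remark}
\label{rem: not sqp}
A link of type (2) with $i=1$, $j=0$ and $k\ge1$ bounds a disc and $k$ annuli in $B^4$. It is non-split, so it bounds no surface of positive Euler characteristic without closed components in $S^3$. A strongly quasipositive link bounds a surface in $S^3$ realising $\chi_4$, so none of these links is strongly quasipositive.
\end{remark}

\section{Reoriented algebraic links}
\label{sec: remarks}

\subsection{The positive braid hypothesis}
Closures of non-split positive braids are fibred and strongly quasipositive, but Theorem \ref{thm: positive braid} does not extend to that larger class. Take two parallel copies of the right-handed trefoil with linking number $1$. With coherent orientations, this link is a positive cable of the trefoil. So it is fibred and supports the tight contact structure \cite{BEV,Is1}, and it is strongly quasipositive \cite{He}. With one component reversed, it bounds an annulus whose framing is the maximal Thurston--Bennequin number of the trefoil. That annulus is also quasipositive \cite{Ru3}.

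\subsection{The general case}
Theorem \ref{thm: chi} and Corollary \ref{cor: line} compute $\chi_4(L_f\cup-L_g)$ when $fg$ is weighted homogeneous, and when $g$ is a generic linear form. For arbitrary reduced non-units $f$ and $g$ without a common factor, the proof of Theorem \ref{thm: positive braid} gives
$$-\chi_4(L_f\cup-L_g)\ge\mu(f)+\mu(g)-2\lk(L_f,L_g).$$
This bound is not sharp in general, as Corollary \ref{cor: line} shows. The proof of Proposition \ref{prop: lower} needs disjoint discs that cap off all the components in a rational surface and give a class of positive square. We do not have such discs for a general singularity.

\begin{problem}
Express $\chi_4(L_f\cup-L_g)$ in terms of the resolution graph of $fg$.
\end{problem}

\end{document}
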